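\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{guide*}{Guide}
\newtheorem*{outline*}{Outline}
\newtheorem*{inputs*}{Remark on what is assumed}
\newtheorem*{field*}{Assumptions on the base field}

\newcommand{\nid}{\noindent}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\mop}{\mathrm{mp}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Kar}{\mathrm{Kar}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\TC}{\mathrm{TC}}
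\newcommand{\TCsep}{\mathrm{TC}^{\mathrm{sep}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cN{\mathcal N}
\def\cX{\mathcal X}\def\cZ{\mathcal Z}

\begin{document}

\title{A short proof of the dualizability of separable tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Douglas, Schommer-Pries, and Snyder that separable tensor categories over a perfect field are fully dualizable. We follow the classical argument that a finitely generated projective module has a dual, with direct summands replaced by condensates in the sense of Gaiotto and Johnson-Freyd. Two elementary lemmas show that semisimplicity of a category and invertibility of a natural comparison functor pass to condensates. They reduce both the composition of bimodule categories and the construction of their adjoints to the case of the regular module. The argument needs no structure theory of module categories and no completion of higher categories. The same method proves the converse theorem.
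\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{I.1. Local field theories and tensor categories}

A local topological field theory assigns invariants to manifolds of all dimensions up to some $n$, compatibly with cutting and gluing. According to the cobordism hypothesis~\cite{Lurie}, the framed theories with a given target correspond to the fully dualizable objects of that target. In dimension three, a basic target is the 3-category $\TC$ of finite tensor categories, bimodule categories, bimodule functors, and bimodule transformations. Douglas, Schommer-Pries, and Snyder~\cite{DSPS} proved that its fully dualizable objects are the separable tensor categories.

To prove that these objects are fully dualizable, one exhibits a subcategory of $\TC$ that contains them and has all duals and adjoints. Duals of objects and adjoints of functors are easy to find. The work lies in showing that the chosen bimodule categories compose and have adjoints. Our purpose is to do these two things by a single elementary method.

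\subsection*{I.2. From summands to condensates}

Recall how the argument goes for an ordinary separable algebra $A$. As a bimodule, $A$ is a summand of $A \ot A$. Tensoring with a finite-dimensional right module $M$ shows that $M$ is a summand of the free module $M \ot A$. The comparison map
\[
M \ot_A \Hom_A(X,A) \to \Hom_A(X,M)
\]
is natural in $X$ and invertible for $X = A$, so it is invertible for $X=M$. The preimage of $\id_M$ is a dual basis, and a dual basis provides an adjoint.

For module categories, say that $\cM$ is a \emph{condensate} of $\cN$ if the identity functor of $\cM$ is a summand of a module functor that factors through $\cN$. With this word in place of `summand', the preceding paragraph becomes our proof.

\subsection*{I.3. Results}

A semisimple tensor category $\cC$ is \emph{separable} if, as a module over $\cC^e := \cC \bt \cC^\mop$, it is the category of modules for a separable algebra in $\cC^e$. Here $\cC^\mop$ is $\cC$ with the reversed product. The main result is the following.

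\begin{maintheorem} \label{thm1}
Over a perfect field, every separable tensor category is a fully dualizable object of $\TC$. More precisely, the separable tensor categories and their semisimple bimodule categories, with all bimodule functors and transformations, form a fully dualizable symmetric monoidal sub-3-category $\TCsep$ of $\TC$.
\end{maintheorem}

\nid This is proven in Corollary~\ref{cor:sub} and Theorem~\ref{thm:main}. The statement is \cite[Thm.~1]{DSPS}, in the stronger form of \cite[\S 3.4]{DSPS}. The original proof presents module categories by algebra objects, using Ostrik's theorem~\cite{Ostrik}, and identifies both relative tensor products and functor categories with categories of bimodule objects. For closure under composition it also uses the theory of exact module categories, the Morita invariance of the Drinfeld center, and the construction of a separable algebra representing a composite. Brochier--Jordan--Snyder~\cite{BJS} later extended the construction of adjoint bimodules to presentable categories. We replace these steps by Lemmas~\ref{lem:ss} and~\ref{lem:equiv} and the following observation.

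\begin{maintheorem} \label{thm2}
A module category over a semisimple tensor category is separable exactly when it is a condensate of the regular module. Over a separable tensor category, every semisimple module category is such a condensate.
\end{maintheorem}

\nid This is proven as Propositions~\ref{prop:char} and~\ref{prop:maschke}. The link between separability and condensation is not new. Condensates were introduced by Gaiotto--Johnson-Freyd~\cite{GJF}, following the idempotent completion of 2-categories of Douglas--Reutter~\cite{DR}, where the first half of Theorem~\ref{thm2} is implicit. Gaiotto and Johnson-Freyd argue that higher Karoubi completion preserves full dualizability; they present their proofs as detailed sketches and leave the comparison with tensor categories as a conjecture. Kong--Zheng~\cite{KZ} develop that framework over $\mathbb C$ and obtain functor categories as duals of separable bimodules. D\'ecoppet~\cite{Dec} constructs the relative product over a separable algebra in a monoidal 2-category by splitting a condensation monad, and obtains adjoint bimodules through module 2-categories. Carqueville--M\"uller~\cite{CM} and Xu~\cite{Xu} construct adjoints by graphical calculus, for orbifold data and for special Frobenius algebras respectively.

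Those works treat more general settings and must \emph{construct} condensates, with all the attendant coherence data. Our simplification is to construct none. The relative product and the functor dual are already at hand, and it is enough to notice that they are condensates of categories we understand.

The same point of view gives a brief proof of the converse, \cite[Thm.~3]{DSPS}, together with the maximality statement of \cite[\S 3.4]{DSPS}.

\begin{maintheorem} \label{thm3}
Every fully dualizable symmetric monoidal subcategory of $\TC$ is contained in $\TCsep$.
\end{maintheorem}

\nid This is Theorem~\ref{thm:converse}. For completeness we also include the usual tests for separability, which give the main examples.

\begin{maincor} \label{cor4}
A semisimple tensor category with semisimple Drinfeld center is fully dualizable. So is a fusion category of nonzero global dimension over an algebraically closed field. By the cobordism hypothesis, each is the value on a point of a 3-framed 3-dimensional local field theory.
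\end{maincor}

\nid This follows from Theorem~\ref{thm1} and Propositions~\ref{prop:center} and~\ref{prop:dim}.

\subsection*{I.4. Overview}

\begin{guide*}
The proof of Theorem~\ref{thm1} is complete at the end of Section~\ref{sec:dual}. Experts may read only Lemmas~\ref{lem:ss} and~\ref{lem:equiv} and Propositions~\ref{prop:maschke} and~\ref{prop:adj}.
\end{guide*}

\begin{outline*}
Section~\ref{sec:cond} defines condensates and proves the two lemmas about them. Section~\ref{sec:sep} shows that $\TCsep$ is a subcategory. Section~\ref{sec:dual} supplies its duals and adjoints. Section~\ref{sec:rec} contains the converse and the tests for separability.
\end{outline*}

\begin{inputs*}
We assume the existence of $\TC$, without which the theorem cannot be stated. Of its composition we use only the universal property. Beyond this, Theorem~\ref{thm1} relies on the classical theory of semisimple algebras and on Beck's monadicity theorem. No duality or separability result of~\cite{DSPS} is used. The cobordism hypothesis enters only in the last sentence of Corollary~\ref{cor4}.
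\end{inputs*}

\begin{field*}
The field $k$ is perfect, of any characteristic. Apart from the existence of $\TC$, this is needed only in Lemma~\ref{lem:ss}. Proposition~\ref{prop:dim} alone assumes algebraic closure.
\end{field*}

\section{Condensates} \label{sec:cond}

After fixing conventions, we define condensates and show that two properties pass to them: being semisimple, and making a natural comparison functor invertible.

\subsection{Conventions for tensor categories and bimodules}

All categories and functors are $k$-linear, and $\Vect$ denotes finite-dimensional vector spaces. A category is \emph{finite} if it is equivalent to the finite-dimensional modules over a finite-dimensional algebra, and \emph{semisimple} if that algebra is semisimple. A \emph{tensor category} is a finite rigid monoidal category; its unit need not be simple. Module categories are finite, actions are right exact in each variable, and module functors are right exact. Every functor from a semisimple category to an abelian one is exact, so right exactness will usually be automatic. We write $\Fun_\cC$ for categories of module functors.

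We take the following from~\cite{BTP,JFS}. For a right module $\cM$ and a left module $\cN$ over a tensor category $\cC$, there is a finite category $\cM \bt_\cC \cN$ with a universal balanced functor $(m,n) \mapsto m \bt n$. That is, restriction along this functor is an equivalence from right exact functors out of $\cM \bt_\cC \cN$ to balanced functors out of $\cM \times \cN$ that are right exact in each variable. Tensor categories, bimodule categories, bimodule functors, and bimodule transformations form a symmetric monoidal 3-category $\TC$. A $\cC$--$\cD$-bimodule is a morphism from $\cC$ to $\cD$, composition is the relative product, and the monoidal structure is $\bt = \bt_\Vect$.

In particular, the relative product is associative, unital, and 2-functorial in each variable. We specify functors and transformations out of it on the \emph{pure tensors} $m \bt n$, and we identify $\cC$--$\cD$-bimodules with left $\cC \bt \cD^\mop$-modules.

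A symmetric monoidal 3-category is \emph{fully dualizable} if its objects have duals and its 1- and 2-morphisms have left and right adjoints. The zigzag identities for objects and 1-morphisms are required only up to equivalence. An object is fully dualizable if it lies in such a subcategory.

\subsection{Separable algebras provide condensates}

\begin{definition}[{\cite{GJF}}]
An object $X$ of a 2-category is a \emph{condensate} of $Y$, written $X \prec Y$, if there are 1-morphisms $i: X \to Y$ and $p: Y \to X$ and 2-morphisms
\[
\id_X \xrightarrow{\;s\;} pi \xrightarrow{\;r\;} \id_X \qquad \text{with } rs = \id.
\]
\end{definition}

\nid Equivalent objects are condensates of one another. The relation is transitive, since $pi$ is a retract of $pp'i'i$ whenever $\id_Y$ is a retract of $p'i'$. It is preserved by every weak 2-functor, including those that reverse 1-morphisms.

An algebra $A$ in a tensor category $\cE$ is \emph{separable} if its multiplication has an $A$--$A$-bimodule section. A left module over a semisimple tensor category $\cE$ is \emph{separable} if it is equivalent to the category $\Mod_A(\cE)$ of right $A$-modules for such an algebra. Right modules are treated as left $\cE^\mop$-modules.

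\begin{lemma} \label{lem:alg}
If $\cM$ is a separable left $\cE$-module, then $\cM \prec \cE$ as left $\cE$-modules.
\end{lemma}

\begin{proof}
Write $\cM = \Mod_A(\cE)$ and let $\sigma: A \to A \ot A$ be a bimodule section. Let $i$ be the forgetful functor and let $p = - \ot A$; both are exact module functors. Let $r: X \ot A \to X$ be the action, and let $s$ be
\[
X \cong X \ot_A A \xrightarrow{\id \ot \sigma} X \ot_A (A \ot A) \cong X \ot A.
\]
These are module transformations, and $rs = \id$ because $\sigma$ is a section.
\end{proof}

\subsection{Semisimple categories are the condensates of $\Vect$}

Let $\Kar$ be the 2-category of additive $k$-linear categories in which idempotents split, with all linear functors and natural transformations. It contains every finite category. It also contains every category of module functors, since idempotents there split objectwise.

\begin{lemma} \label{lem:ss}
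A category $\cL \in \Kar$ is semisimple (in particular, finite) if and only if $\cL \prec \Vect$.
\end{lemma}

\begin{proof}
A finite-dimensional semisimple algebra over a perfect field is separable \cite[Ch.~2]{DI}. So the forward implication is Lemma~\ref{lem:alg} with $\cE = \Vect$.

Conversely, let $(i,p,r,s)$ exhibit $\cL \prec \Vect$, and set $g = p(k)$ and $R = \End(g)$. The functor $i$ is faithful, so $R$ is finite-dimensional. Each object $x$ is a summand of $pi(x) \cong g^{\oplus n}$. Hence $\Hom(g,-)$ identifies $\cL$ with the finitely generated projective $R$-modules, and it suffices to show that $R$ is semisimple.

Given $f \in R$, choose a linear map $u$ with $i(f)\,u\,i(f) = i(f)$, and put $h = r_g\, p(u)\, s_g$. By naturality of $r$ and $s$,
\[
fhf = r_g\, p\big(i(f)\,u\,i(f)\big)\, s_g = r_g\, pi(f)\, s_g = f.
\]
If $f$ lies in the radical of $R$, then $fh$ is an idempotent in the radical. So $fh = 0$, and $f = 0$.
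\end{proof}

\nid Thus a condensate of a semisimple category is semisimple. A Deligne product of semisimple categories is also semisimple, being a condensate of $\Vect \bt \Vect \simeq \Vect$.

\subsection{Equivalences pass to condensates}

A retract of an isomorphism is an isomorphism. We need the same statement one categorical level higher. It is an elementary form of the principle from~\cite{GJF} that condensates are absolute colimits.

\begin{lemma} \label{lem:equiv}
Let $\theta: F \Rightarrow G$ be a pseudonatural transformation between 2-functors with values in $\Kar$. If $X \prec Y$ and $\theta_Y$ is an equivalence, then $\theta_X$ is an equivalence.
\end{lemma}

\begin{proof}
Write $i,p,r,s$ also for their images under $F$ and $G$. Pseudonaturality gives isomorphisms $\theta_Y i \cong i \theta_X$ and $\theta_X p \cong p \theta_Y$, and the resulting isomorphism $\theta_X pi \cong pi\theta_X$ commutes with $r$ and $s$. For $a,b \in F(X)$ we therefore have a commutative diagram
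\[
\begin{CD}
\Hom(a,b) @>{i}>> \Hom(ia,ib) @>{r\,p(-)\,s}>> \Hom(a,b) \\
@V{\theta_X}VV @V{\theta_Y}V{\cong}V @VV{\theta_X}V \\
\Hom(\theta_X a,\theta_X b) @>{i}>> \Hom(i\theta_X a,i\theta_X b) @>{r\,p(-)\,s}>> \Hom(\theta_X a,\theta_X b).
\end{CD}
\]
Both rows compose to the identity. The left vertical map is thus a retract of a bijection, and $\theta_X$ is fully faithful.

Given $z \in G(X)$, choose $w \in F(Y)$ with $iz \cong \theta_Y w$. Then $z$ is a summand of $piz \cong \theta_X(pw)$. The corresponding idempotent lifts to $pw$ by full faithfulness, and it splits in $F(X)$. Hence $z$ is in the essential image of $\theta_X$.
\end{proof}

\section{Separable tensor categories} \label{sec:sep}

We now express separability in terms of condensates and deduce that $\TCsep$ is a subcategory of $\TC$. We begin with adjoints of module functors, which we will need again for the top level of dualizability.

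\subsection{Functors of semisimple modules have adjoints}

The following lemma is standard; see~\cite{Kelly} and \cite[Rem.~4]{Ostrik}.

\begin{lemma} \label{lem:functor}
A module functor $F: \cM \to \cN$ between semisimple left modules over a tensor category $\cE$ has left and right adjoints in the 2-category of $\cE$-modules.
\end{lemma}

\begin{proof}
Every linear functor $\cM^{\mathrm{op}} \to \Vect$ is representable, by semisimplicity. So $F$ has a linear right adjoint $G$. For $x \in \cE$, let $\gamma_x: x \ot Gn \to G(x \ot n)$ be the adjunct of
\[
F(x \ot Gn) \cong x \ot FGn \to x \ot n.
\]
Comparing adjuncts shows that $\gamma$ is natural in $x$ and $n$, associative, unital, and compatible with the unit and counit. It remains to invert $\gamma_x$. Choose a dual with $\coev: 1 \to x \ot x^*$ and $\ev: x^* \ot x \to 1$, and let $\delta$ be the composite
\[
G(x \ot n) \xrightarrow{\coev} x \ot x^* \ot G(x \ot n) \xrightarrow{\gamma_{x^*}} x \ot G(x^* \ot x \ot n) \xrightarrow{\ev} x \ot Gn.
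\]
In $\delta\gamma_x$ the two structure maps combine to $\gamma_{x^* \ot x}$, and naturality at $\ev$ leaves the zigzag of $x$ tensored with $Gn$. In $\gamma_x\delta$ they combine to $\gamma_{x \ot x^*}$, and naturality at $\coev$ leaves $G$ applied to the zigzag of $x$ tensored with $n$. Both composites are identities.

For the left adjoint, apply the same argument to the opposite categories.
\end{proof}

\subsection{Separable modules are the condensates of the regular module}

\begin{proposition} \label{prop:char}
A left module $\cM$ over a semisimple tensor category $\cE$ is separable if and only if $\cM \prec \cE$ as left $\cE$-modules. In particular, a semisimple tensor category $\cC$ is separable if and only if $\cC \prec \cC^e$ as $\cC$--$\cC$-bimodules.
\end{proposition}

\begin{proof}
One direction is Lemma~\ref{lem:alg}. Suppose $(i,p,r,s)$ exhibits $\cM \prec \cE$. Then $\cM$ is semisimple, so $p$ has a right adjoint module functor $q$, with counit $\epsilon$. By adjunction, $r: pi \to \id$ factors through $\epsilon: pq \to \id$. Hence $\epsilon$ has a section $\sigma$ that is a module transformation.

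It follows that $q$ is faithful. Being also exact, it reflects isomorphisms and preserves coequalizers. Beck's theorem \cite[VI.7]{ML} says that such a right adjoint identifies $\cM$ with the algebras for the monad $qp$. This is a monad of left $\cE$-modules, so it has the form $- \ot A$ for an algebra $A \in \cE$, and $\cM \simeq \Mod_A(\cE)$ as $\cE$-modules. Finally, $q\sigma p$ is a section of the multiplication $q \epsilon p$. It is a bimodule map because naturality gives
\[
(pq\epsilon)(\sigma pq) = \sigma\epsilon = (\epsilon pq)(pq\sigma). \qedhere
\]
\end{proof}

\subsection{Semisimple bimodules over separable tensor categories compose}

The next statement is the analog of Maschke's theorem. It is the step at which separability of the tensor category is put to use.

\begin{proposition} \label{prop:maschke}
Let $\cC$ be a separable tensor category. Every semisimple right or left $\cC$-module $\cM$ satisfies $\cM \prec \cC$ as $\cC$-modules.
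\end{proposition}

\begin{proof}
The bimodule $\cC^e$ is $\cC \bt \cC$, with the left action on the first factor and the right action on the second. For a right module $\cM$, apply $\cM \bt_\cC -$ to $\cC \prec \cC^e$, and apply $- \bt \cC$ to $\cM \prec \Vect$. This gives, as right modules,
\[
\cM \;\simeq\; \cM \bt_\cC \cC \;\prec\; \cM \bt_\cC (\cC \bt \cC) \;\simeq\; \cM \bt \cC \;\prec\; \Vect \bt \cC \;\simeq\; \cC.
\]
The case of left modules is symmetric.
\end{proof}

\begin{corollary} \label{cor:sub}
Separable tensor categories and semisimple bimodule categories, with all bimodule functors and transformations, form a symmetric monoidal sub-3-category $\TCsep$ of $\TC$. It is closed under $\cC \mapsto \cC^\mop$.
\end{corollary}

\begin{proof}
If $\cM_\cC$ and ${}_\cC\cN$ are semisimple and $\cC$ is separable, then
\[
\cM \bt_\cC \cN \;\prec\; \cC \bt_\cC \cN \;\simeq\; \cN,
\]
so the composite is semisimple by Lemma~\ref{lem:ss}. Deligne products of semisimple bimodules are semisimple. So are the identity bimodules and the bimodules giving the symmetric monoidal structure, whose underlying categories are products of the tensor categories involved.

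For objects we use Proposition~\ref{prop:char}. The unit $\Vect$ is separable. If $\cC$ and $\cD$ are separable, then $\cC \bt \cD$ is semisimple and
\[
\cC \bt \cD \;\prec\; \cC^e \bt \cD^e \;\simeq\; (\cC \bt \cD)^e
\]
as bimodules, so $\cC \bt \cD$ is separable. Exchanging the two factors of $\cC^e$ turns $\cC \prec \cC^e$ into $\cC^\mop \prec (\cC^\mop)^e$.
\end{proof}

\section{Dualizability} \label{sec:dual}

It remains to find duals for objects and adjoints for bimodules. The formulas are those familiar from ordinary algebras, and agree with the ones in \cite[\S\S 3.1--3.2]{DSPS}.

\subsection{Reversing the product gives a dual}

\begin{proposition} \label{prop:dual}
For any tensor category $\cC$, the bimodules $\ev = {}_{\cC \bt \cC^\mop}\cC_{\Vect}$ and $\coev = {}_{\Vect}\cC_{\cC^\mop \bt \cC}$ exhibit $\cC^\mop$ as a dual of $\cC$.
\end{proposition}

\begin{proof}
One zigzag is the relative product of $\id_\cC \bt \coev$ and $\ev \bt \id_\cC$ over $\cC \bt \cC^\mop \bt \cC$. Omitting the symbol $\ot$, the two actions are
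\[
(w \bt x)\cdot(a \bt b \bt c) = wa \bt bxc, \qquad (a \bt b \bt c)\cdot(y \bt z) = ayb \bt cz.
\]
A functor out of this product is thus a functor of four variables, in the order $w,y,x,z$, with commuting balancings in the three gaps. So the zigzag is $\cC \bt_\cC \cC \bt_\cC \cC \bt_\cC \cC$, and multiplication identifies it with the identity bimodule. The other zigzag is the same calculation with the product reversed.
\end{proof}

\subsection{Semisimple bimodules have dual bases}

\begin{proposition} \label{prop:adj}
Let $\cM$ be a semisimple $\cC$--$\cD$-bimodule between separable tensor categories. Then $\Fun_\cD(\cM,\cD)$ and $\Fun_\cC(\cM,\cC)$ are semisimple, and they are respectively right and left adjoint to $\cM$ in $\TC$.
\end{proposition}

\begin{proof}
We treat the right adjoint. Reversing all tensor products gives the left adjoint.

Let $\cX$ be a semisimple right $\cD$-module. By Proposition~\ref{prop:maschke} we have $\cX \prec \cD$. Hence for every semisimple right $\cD$-module $\cN$,
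\[
\Fun_\cD(\cX,\cN) \;\prec\; \Fun_\cD(\cD,\cN) \;\simeq\; \cN,
\]
and $\Fun_\cD(\cX,\cN)$ is semisimple by Lemma~\ref{lem:ss}. In particular $\cX^\vee := \Fun_\cD(\cX,\cD)$ is a semisimple left $\cD$-module. Consider the comparison functor
\[
\theta_\cX: \cM \bt_\cD \cX^\vee \to \Fun_\cD(\cX,\cM), \qquad m \bt f \mapsto m \ot f(-).
\]
This formula commutes with precomposition by module functors and module transformations. So, by the universal property, $\theta_\cX$ is pseudonatural in $\cX$. For $\cX = \cD$, evaluation at $1$ identifies it with the equivalence $\cM \bt_\cD \cD \to \cM$. By Lemma~\ref{lem:equiv},
\[
\theta := \theta_\cM : \cM \bt_\cD \cM^\vee \to \cF := \Fun_\cD(\cM,\cM)
\]
is an equivalence.

Make $\cM^\vee$ a $\cD$--$\cC$-bimodule and $\cF$ a $\cC$--$\cC$-bimodule by
\[
(d \cdot f \cdot c)(m) = d \ot f(c \ot m), \qquad (c' \cdot F \cdot c)(m) = c' \ot F(c \ot m).
\]
Then $\theta$ is a bimodule equivalence, and $\lambda: \cC \to \cF$, $c \mapsto c \ot -$, is a bimodule functor. Define the unit and counit by
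\[
\eta = \theta^{-1}\lambda : \cC \to \cM \bt_\cD \cM^\vee, \qquad
\varepsilon: \cM^\vee \bt_\cC \cM \to \cD, \quad f \bt m \mapsto f(m).
\]

The first zigzag is
\[
\cC \bt_\cC \cM \xrightarrow{\eta \bt \id} \cM \bt_\cD \cM^\vee \bt_\cC \cM \xrightarrow{\id \bt \varepsilon} \cM.
\]
Its second arrow sends $n \bt f \bt m$ to $n \ot f(m) = \theta(n \bt f)(m)$. That arrow is therefore $\theta \bt \id$ followed by evaluation $\cF \bt_\cC \cM \to \cM$. Since $\theta\eta \cong \lambda$, the zigzag is isomorphic to the unit equivalence $c \bt m \mapsto c \ot m$.

The second zigzag is
\[
\cM^\vee \bt_\cC \cC \xrightarrow{\id \bt \eta} \cM^\vee \bt_\cC \cM \bt_\cD \cM^\vee \xrightarrow{\varepsilon \bt \id} \cM^\vee.
\]
Its second arrow sends $g \bt n \bt f$ to $g(n) \ot f(-) \cong g \circ \theta(n \bt f)$. This isomorphism is the module structure of $g$, and the module functor axioms make it balanced and compatible with the outer actions. That arrow is therefore $\id \bt \theta$ followed by composition $\cM^\vee \bt_\cC \cF \to \cM^\vee$. The zigzag is isomorphic to the unit equivalence $g \bt c \mapsto g \circ \lambda(c) = g \cdot c$.
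\end{proof}

\subsection{All duals and adjoints lie in $\TCsep$}

\begin{theorem} \label{thm:main}
The symmetric monoidal 3-category $\TCsep$ is fully dualizable. Consequently every separable tensor category is a fully dualizable object of $\TC$.
\end{theorem}

\begin{proof}
Objects have duals by Proposition~\ref{prop:dual}: the category $\cC^\mop$ is separable by Corollary~\ref{cor:sub}, and $\ev$ and $\coev$ are semisimple because $\cC$ is. The 1-morphisms have semisimple adjoints on both sides by Proposition~\ref{prop:adj}. The 2-morphisms have adjoints on both sides by Lemma~\ref{lem:functor}, applied with $\cE = \cC \bt \cD^\mop$.
\end{proof}

\section{Recognizing the fully dualizable tensor categories} \label{sec:rec}

This section is not needed for Theorem~\ref{thm1}. We show that separability is necessary, and then give two ways of checking it.

\subsection{Full dualizability forces separability}

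An ordinary module with a dual basis is a summand of a free module. For module categories the same holds once the dual basis is a projective object.

\begin{lemma} \label{lem:converse}
Let $\cM$ be an $\cE$--$\cD$-bimodule, with $\cD$ semisimple. Suppose that $\cM$ has a left adjoint $\cL$ in $\TC$ whose unit $\eta: \cD \to \cL \bt_\cE \cM$ has a right adjoint in $\TC$. Then $\cM$ is semisimple, and $\cM \prec \cE$ as left $\cE$-modules.
\end{lemma}

\begin{proof}
We first check that each $t \in \cL \bt_\cE \cM$ is a quotient of a pure tensor. Let $t' \subseteq t$ be the sum of the images of all maps from pure tensors. The transformation $\Hom(-,t)^* \to \Hom(-,t')^*$ of right exact functors to $\Vect$ is invertible on pure tensors. By the universal property it is invertible, so $t' = t$. By finite length, $t$ is a quotient of a finite sum $\bigoplus_j l_j \bt m_j$, and hence of $(\bigoplus_j l_j) \bt (\bigoplus_j m_j)$.

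The right adjoint of $\eta$ is right exact, so $\eta$ preserves projectives and $\eta(1)$ is projective. Thus $\eta(1)$ is a summand of some $l \bt P$, and by right exactness we may take $P \in \cM$ projective. Let $\varepsilon: \cM \bt_\cD \cL \to \cE$ be the counit. The zigzag identity says that $m \mapsto (\varepsilon \bt \id)(m \bt \eta(1))$ is isomorphic to $\id_\cM$. Hence $\id_\cM$ is a summand of the left module functor
\[
m \mapsto \varepsilon(m \bt l) \ot P,
\]
which factors through $\cE$. This proves $\cM \prec \cE$.

Each object $x \ot P$ is projective, because $\Hom(x \ot P,-) \cong \Hom(P, x' \ot -)$ for a dual $x'$ of $x$. So every object of $\cM$ is projective, and $\cM$ is semisimple.
\end{proof}

\begin{theorem} \label{thm:converse}
In a fully dualizable symmetric monoidal subcategory of $\TC$, every object is separable and every 1-morphism is semisimple.
\end{theorem}

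\begin{proof}
Let $\cC$ be an object of the subcategory. By uniqueness of duals, its evaluation there differs from ${}_{\cC^e}\cC_\Vect$ by composition with an equivalence. So Lemma~\ref{lem:converse} applies to ${}_{\cC^e}\cC_\Vect$. It shows that $\cC$ is semisimple and $\cC \prec \cC^e$, so $\cC$ is separable by Proposition~\ref{prop:char}. All objects being semisimple, the lemma now applies to every 1-morphism.
\end{proof}

\subsection{The center and the global dimension detect separability}

The following criteria are known; see~\cite{Muger}, \cite[Thms.~11 and~13]{DSPS}, and~\cite{KZsep}. For a semisimple tensor category $\cC$, let $p: \cC^e \to \cC$ be the multiplication and let $q$ be its right adjoint module functor. The counit $pq \to \id$ is an epimorphism at each object, because $p$ is essentially surjective.

\begin{proposition} \label{prop:center}
A semisimple tensor category $\cC$ is separable if and only if its center $\cZ(\cC) = \Fun_{\cC^e}(\cC,\cC)$ is semisimple.
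\end{proposition}

\begin{proof}
If $\cC \prec \cC^e$, then $\cZ(\cC) \prec \Fun_{\cC^e}(\cC^e,\cC) \simeq \cC$, so $\cZ(\cC)$ is semisimple. If $\cZ(\cC)$ is semisimple, then the epimorphism $pq \to \id$ splits in it, so $\cC \prec \cC^e$.
\end{proof}

Now let $k$ be algebraically closed and let $\cC$ be \emph{fusion}, that is, semisimple with simple unit. Let $a$ range over representatives of the simple objects, and let $\bar a$ represent the dual of $a$; left and right duals are isomorphic here. Choose $f_a: a \ot \bar a \to 1$ and $g_a: 1 \to a \ot \bar a$ with $f_a g_a = \id$, taking the unit constraints for $a=1$. Define $z_a \in k^\times$ by
\[
(\id_a \ot f_{\bar a})(g_a \ot \id_a) = z_a\, \id_a.
\]
Then $(f_{\bar a}, z_a^{-1}g_a)$ and $(f_a, z_{\bar a}^{-1}g_{\bar a})$ are evaluation--coevaluation pairs. The squared norm of $a$ is the product of the two loops they form, namely $(z_a z_{\bar a})^{-1}$. The \emph{global dimension} is $\dim \cC = \sum_a (z_a z_{\bar a})^{-1}$. The proof below is a compressed form of the Frobenius algebra computation of~\cite{Muger} and \cite[\S 2.6]{DSPS}.

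\begin{proposition} \label{prop:dim}
A fusion category of nonzero global dimension over an algebraically closed field is separable.
\end{proposition}

\begin{proof}
The functor $q$ is exact and faithful. As in Proposition~\ref{prop:char}, it follows that $\cC \simeq \Mod_A(\cC^e)$ with $A = q(1)$. By adjunction, $A = \bigoplus_a a \bt \bar a$, and the counit $p(A) \to 1$ has components $f_a$. On $(a \bt \bar a) \ot (b \bt \bar b)$, the multiplication $\mu$ is the adjunct of $f_a(\id_a \ot f_b \ot \id_{\bar a})$. The space $\Hom(1,A)$ is spanned by the unit $u$.

Let $\pi: A \to 1$ be the projection with $\pi u = \id$, and set $\beta = \pi\mu$. This pairing vanishes on the summands with $b \neq \bar a$. For $b = \bar a$ it is a multiple of $f_a \bt f_a$. Precomposing with $g_a \bt g_a$ shows that the multiple is
\[
f_a(\id_a \ot f_{\bar a} \ot \id_{\bar a})(g_a \ot g_a) = z_a.
\]
So $\beta$ is nondegenerate, and its copairing $\kappa: 1 \to A \ot A$ has components $z_a^{-1}z_{\bar a}^{-2}\, g_{\bar a} \bt g_{\bar a}$. Therefore
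\[
\beta\kappa = \sum_a z_{\bar a}\cdot z_a^{-1} z_{\bar a}^{-2} = \dim \cC, \qquad\text{and so}\qquad \mu\kappa = (\dim \cC)\,u.
\]
Nondegeneracy of $\pi\mu$ makes $A$ a Frobenius algebra, whose comultiplication $\Delta = (\mu \ot \id)(\id \ot \kappa)$ is a bimodule map. Since $\mu\Delta = (\dim \cC)\,\id_A$, the map $\Delta/\dim\cC$ is a bimodule section of $\mu$.
\end{proof}

\nid Over an algebraically closed field of characteristic zero, the global dimension of a fusion category is never zero \cite[Thm.~2.3]{ENO}. In that case Corollary~\ref{cor4} applies to every fusion category.

\begin{thebibliography}{DSPS20}

\bibitem[BJS21]{BJS} A.~Brochier, D.~Jordan, and N.~Snyder, \emph{On dualizability of braided tensor categories}, Compos. Math. \textbf{157} (2021); arXiv:1804.07538.

\bibitem[CM23]{CM} N.~Carqueville and L.~M\"uller, \emph{Orbifold completion of 3-categories}, arXiv:2307.06485.

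\bibitem[D\'ec22]{Dec} T.~D.~D\'ecoppet, \emph{The Morita theory of fusion 2-categories}, arXiv:2208.08722.

\bibitem[DI71]{DI} F.~DeMeyer and E.~Ingraham, \emph{Separable algebras over commutative rings}, Lecture Notes in Math. 181, Springer, 1971.

\bibitem[DR18]{DR} C.~L.~Douglas and D.~J.~Reutter, \emph{Fusion 2-categories and a state-sum invariant for 4-manifolds}, arXiv:1812.11933.

\bibitem[DSPS19]{BTP} C.~L.~Douglas, C.~Schommer-Pries, and N.~Snyder, \emph{The balanced tensor product of module categories}, Kyoto J. Math. \textbf{59} (2019).

\bibitem[DSPS20]{DSPS} C.~L.~Douglas, C.~Schommer-Pries, and N.~Snyder, \emph{Dualizable tensor categories}, Mem. Amer. Math. Soc. \textbf{268} (2020); arXiv:1312.7188.

\bibitem[ENO05]{ENO} P.~Etingof, D.~Nikshych, and V.~Ostrik, \emph{On fusion categories}, Ann. of Math. \textbf{162} (2005).

\bibitem[GJF19]{GJF} D.~Gaiotto and T.~Johnson-Freyd, \emph{Condensations in higher categories}, arXiv:1905.09566.

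\bibitem[JFS17]{JFS} T.~Johnson-Freyd and C.~Scheimbauer, \emph{(Op)lax natural transformations, twisted quantum field theories, and ``even higher'' Morita categories}, Adv. Math. \textbf{307} (2017).

\bibitem[Kel74]{Kelly} G.~M.~Kelly, \emph{Doctrinal adjunction}, Category Seminar, Lecture Notes in Math. 420, Springer, 1974.

\bibitem[KZ17]{KZsep} L.~Kong and H.~Zheng, \emph{Semisimple and separable algebras in multi-fusion categories}, arXiv:1706.06904.

\bibitem[KZ21]{KZ} L.~Kong and H.~Zheng, \emph{Categories of quantum liquids I, II}, arXiv:2011.02859 and arXiv:2107.03858.

\bibitem[Lur09]{Lurie} J.~Lurie, \emph{On the classification of topological field theories}, Current Developments in Mathematics 2008, International Press, 2009.

\bibitem[ML98]{ML} S.~Mac~Lane, \emph{Categories for the working mathematician}, 2nd ed., Springer, 1998.

\bibitem[M\"ug03]{Muger} M.~M\"uger, \emph{From subfactors to categories and topology II}, J. Pure Appl. Algebra \textbf{180} (2003).

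\bibitem[Ost03]{Ostrik} V.~Ostrik, \emph{Module categories, weak Hopf algebras and modular invariants}, Transform. Groups \textbf{8} (2003).

\bibitem[Xu26]{Xu} H.~Xu, \emph{Frobenius algebras and dual bimodules in monoidal 2-categories}, arXiv:2606.02046.

\end{thebibliography}

\end{document}
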